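\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.6in},centering]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rd}{{\rm d}}
\newcommand{\dg}{\,{\rm d}\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\overline{\kappa}}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothing effects by a maximum principle]{Smoothing effects for fractional fast diffusions on Riemannian manifolds by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berchio, Bonforte and Grillo proved $L^p$--$L^\infty$ smoothing estimates for the fractional fast diffusion equation on noncompact manifolds, both in the usual Lebesgue spaces and in spaces weighted by the fractional Green function. We give a short proof of both results, in the full range of exponents. Integrating the equation over a superlevel set shows that the supremum of the solution satisfies an ordinary differential inequality, and the estimates follow by solving it. The only geometric input is the uniform bound on the heat kernel, so no curvature assumption is needed.
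\end{abstract}

\maketitle

\section{Introduction}

Fix $s,m\in(0,1)$ and a Riemannian manifold $M$ of dimension $N\ge2$ which is complete, connected and noncompact. This note concerns the Cauchy problem
\begin{equation}\label{FFE}
\begin{cases}
\partial_t u+Lu^m=0 & \text{in } (0,\infty)\times M,\\
u(0,\cdot)=u_0\ge0 & \text{in } M,
\end{cases}
\end{equation}
where $L=(-\Delta_M)^s$ is defined by the spectral theorem. The main theorem of Berchio, Bonforte and Grillo \cite[Theorem 2.3]{BBG} bounds $\|u(t)\|_\infty$ in terms of $t$ and $\|u_0\|_p$, for $p\ge1$ and $p>N(1-m)/2s$. Its companion \cite[Theorem 2.6]{BBG} replaces $\|u_0\|_p$ by a weighted norm. Our aim is to give an elementary proof of these two theorems. The results of \cite{BBG} on extinction and on lower bounds are not revisited.

Estimates of this kind have been obtained in three ways. The first is Moser's iteration, which combines a fractional Sobolev inequality with the Stroock--Varopoulos inequality along an infinite sequence of exponents, see \cite{DQRV,BII}. The second, in $\mathbb R^N$, is symmetrization and comparison with self-similar solutions, see \cite{VV} and the recent paper \cite{BDQ}. The third is the Green function method of \cite{BV}, developed for $m>1$ in \cite{BBGM,BE,CGM} and for $m<1$ in \cite{BII,BBG}. In \cite{BBG}, Kato's inequality and the time monotonicity of solutions give a pointwise bound by a Green potential. The potential is split and estimated through Gaussian bounds and comparison geometry, and the argument is closed by an iteration lemma of De Giorgi type.

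The proof below uses none of these tools. Formally, it runs as follows. The function $Lu^m$ is a superposition of the differences $u^m-e^{\tau\Delta_M}u^m$, $\tau>0$, and all of them are nonnegative at a maximum point of $u$. When $\tau$ is so large that the heat flow has reduced the maximum by a fixed factor, the difference is comparable to $\|u\|_\infty^m$. Keeping only these values of $\tau$ gives
\begin{equation}\label{formal}
\frac{\rd}{\rd t}\|u(t)\|_\infty\le-a\,\|u_0\|_p^{-2sp/N}\,\|u(t)\|_\infty^{m+2sp/N}.
\end{equation}
This inequality is superlinear exactly when $p>N(1-m)/2s$, and its integration is the smoothing effect. To make the argument rigorous, we replace the maximum point by a superlevel set and work on the implicit time steps which define the solution.

The idea of estimating a fractional Laplacian from below at a maximum point, so as to get a differential inequality for the supremum, is due to C\'ordoba and C\'ordoba \cite{CC}, who used it for the quasi-geostrophic equation. It was developed by Constantin and Vicol \cite{CV} and by Silvestre \cite{S}, and Constantin and Ignatova \cite{CI} derived such lower bounds from the heat semigroup. Testing a resolvent equation on superlevel sets is classical, see Brezis and Strauss \cite{BS}. The contribution of this note is to combine the two devices for \eqref{FFE}, and to observe that the weighted case needs no estimate of the Green function.

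The rest of this section fixes the setting. In Section \ref{main} we recall how solutions are constructed and state the theorems. Section \ref{technical} contains two lemmas, from which the theorems are deduced in Sections \ref{proof1} and \ref{proof2}. The Appendix, which is not used in the proofs, checks that the solutions do not depend on the way they are constructed.

\subsection{Geometric assumptions and functional setting}

We write $\mu$ for the Riemannian measure and $\lambda_1(\Omega)$ for the bottom of the Dirichlet spectrum of $-\Delta_M$ in $\Omega$.

\begin{assum}\label{FK}
There is $c>0$ such that the Faber--Krahn inequality $\lambda_1(\Omega)\ge c\,\mu(\Omega)^{-2/N}$ holds for every relatively compact open set $\Omega\subset M$.
\end{assum}

This is assumed throughout \cite{BBG}, together with a lower bound on the Ricci curvature that we do not need. On a Cartan--Hadamard manifold it holds with $c=c(N)$, see \cite[Chapter 8]{H}.

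We call an integral operator \emph{sub-Markov} if its kernel is symmetric and nonnegative, and has integral at most $1$ in each variable. The heat operators $T_\tau=e^{\tau\Delta_M}$ are sub-Markov. Assumption \ref{FK} will be used only through the standard bound on their kernels
\begin{equation}\label{heat}
k(\tau,x,y)\le A\,\tau^{-N/2}\qquad\text{for all }\tau>0,\ x,y\in M,
\end{equation}
where $A=A(N,c)$, see \cite[Corollary 15.17]{G}.

\subsection{Fractional Laplacian and fractional potentials}

Let $D(L)$ be the domain of $L$ in $L^2(M)$. The identity $\lambda^s=\frac{s}{\Gamma(1-s)}\int_0^\infty(1-e^{-\lambda\tau})\tau^{-1-s}\,\rd\tau$ and the spectral theorem give, for $w\in D(L)$ and $\mu(E)<\infty$, the absolutely convergent formula
\begin{equation}\label{bochner}
\int_E Lw\dg=\frac{s}{\Gamma(1-s)}\int_0^\infty\left(\int_E(w-T_\tau w)\dg\right)\frac{\rd\tau}{\tau^{1+s}}\,.
\end{equation}
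For $r>0$ we set
\[
Q_r:=s\,r^s\int_r^\infty T_\tau\,\frac{\rd\tau}{\tau^{1+s}}\,.
\]
This is an average of the operators $T_\tau$ with $\tau\ge r$. Hence it is sub-Markov, and by \eqref{heat} its kernel satisfies
\begin{equation}\label{qr}
q_r(x,y)\le A\,r^{-N/2}.
\end{equation}
As in \cite{BBG}, the fractional Green function is $\G(x,y):=\int_0^\infty k(\tau,x,y)\,\tau^{s-1}\,\rd\tau$, so that $L^{-1}$ has kernel $\G/\Gamma(s)$. The weighted norms are
\[
\|f\|_{L^p_{x,\G}}^p:=\int_{B_1(x)}|f|^p\dg+\int_{M\setminus B_1(x)}|f|^p\,\G(x,\cdot)\dg,
\qquad
\|f\|_{L^p_\G}:=\sup_{x\in M}\|f\|_{L^p_{x,\G}},
\]
where $B_1(x)$ is the geodesic ball of radius $1$ centred at $x$.

\subsection{Notation}

The norm of $L^q(M)$ is $\|\cdot\|_q$, and $\X$ is the set of nonnegative functions in $L^1(M)\cap L^\infty(M)$. We put
\[
p_c:=\frac{N(1-m)}{2s},\qquad \vartheta_p:=\frac1{2sp-N(1-m)},\qquad
\delta:=\frac{2sp}N+m-1,\qquad\delta_*:=p+m-1.
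\]
If $p>p_c$, then $\delta=1/(N\vartheta_p)$ and $0<\delta<\delta_*$, because $2s<N$. We also use the constants
\[
\gamma:=\frac{1-2^{-m}}{\Gamma(1-s)},\qquad a:=\gamma\,(2^pA)^{-2s/N}.
\]

\section{Main results}\label{main}

\subsection{Mild solutions and weak dual solutions}

The solutions in \cite{BBG} are monotone limits of mild solutions, which come from the classical theory of $\partial_tu+L\varphi(u)=0$ in $L^1$. That theory applies whenever $e^{-tL}$ is a sub-Markov semigroup, and for $\varphi(u)=u^m$ it reads as follows.

\begin{prop}[Construction of mild solutions, \cite{BS,CP,CL}]\label{mild}
Let $f\in\X$ and $h,\eps>0$.
\begin{enumerate}
\item[(i)] There is a unique $v=J_{h,\eps}f\in\X$ such that $v^m\in D(L)$ and
\begin{equation}\label{step}
v+hLv^m+h\eps v^m=f.
\end{equation}
Moreover, $\|v\|_q\le\|f\|_q$ for $1\le q\le\infty$.
\item[(ii)] The limit $J_hf:=\lim_{\eps\downarrow0}J_{h,\eps}f$ exists in $L^1(M)$.
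\item[(iii)] The limit $S_tf:=\lim_{n\to\infty}(J_{t/n})^nf$ exists in $L^1(M)$, locally uniformly in $t$. It defines an order-preserving semigroup on $\X$, whose orbits are continuous in $L^1(M)$.
\end{enumerate}
\end{prop}

The cited papers solve \eqref{step} in $L^1(M)$. Since all its terms are also bounded, $v^m$ lies in the $L^2$ domain of $L$, as stated. The term with $\eps$ is the usual regularization, and we shall only use that it is nonnegative.

The \emph{mild solution} with datum $u_0\in\X$ is $S_tu_0$. For a general $u_0\ge0$, fix $o\in M$ and define the \emph{limit solution} as the nondecreasing limit
\begin{equation}\label{limit}
u(t):=\lim_{n\to\infty}S_tu_{0,n},\qquad u_{0,n}:=\min\{u_0,n\}\,\chi_{B_n(o)}.
\end{equation}
Under the hypotheses of \cite{BBG}, which include $\|u_0\|_{L^1_\G}<\infty$, this is the weak dual solution (WDS) constructed in \cite[Theorem 2.1]{BBG}, to which the smoothing theorems of that paper refer. The name means that $\partial_tL^{-1}u+u^m=0$ holds against test functions in $C^1_c((0,\infty);L^\infty_c(M))$.

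\subsection{Statement of the smoothing effects}

The conditions $p\ge1$, $p>p_c$ below describe the same range as in \cite{BBG}: all $p\ge1$ if $m>(N-2s)/N$, and all $p>p_c$ otherwise.

\begin{thm}[$L^p$--$L^\infty$ smoothing]\label{thm1}
Suppose that Assumption \ref{FK} holds, and that $1\le p<\infty$, $p>p_c$. If $0\le u_0\in L^p(M)$, the limit solution satisfies
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le\ka\,\frac{\|u_0\|_p^{2sp\vartheta_p}}{t^{N\vartheta_p}}\qquad\text{for all }t>0,
\end{equation}
with $\ka=(a\delta)^{-1/\delta}$. In particular,
\begin{equation}\label{smooth-large}
\|u(t)\|_\infty\le\ka\,\frac{\|u_0\|_p^{\frac p{p+m-1}}}{t^{\frac1{p+m-1}}}\qquad\text{for all }t\ge\|u_0\|_p^{1-m}.
\end{equation}
\end{thm}

The constant $\ka$ depends on $N,m,s,p$ and $c$, hence only on $N,m,s,p$ if $M$ is a Cartan--Hadamard manifold. In \cite{BBG}, estimate \eqref{smooth} is proved for all times on Cartan--Hadamard manifolds with Ricci curvature bounded below. Without the Cartan--Hadamard condition it is proved there for $t\le\|u_0\|_p^{1-m}$, and \eqref{smooth-large} is proved for later times; the constants then depend implicitly on the geometric ones, through the Green function estimates. Thus Theorem \ref{thm1} contains all of \cite[Theorem 2.3]{BBG}. The next result contains \cite[Theorem 2.6]{BBG}.

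\begin{thm}[Weighted smoothing]\label{thm2}
Suppose that Assumption \ref{FK} holds, and that $1\le p<\infty$, $p>p_c$. If $u_0\ge0$ and $K:=\|u_0\|_{L^p_\G}<\infty$, the limit solution satisfies
\[
\|u(t)\|_\infty\le\ka_1
\begin{cases}
K^{2sp\vartheta_p}\,t^{-N\vartheta_p}&\text{if }0<t\le K^{1-m},\\[1mm]
K^{\frac p{p+m-1}}\,t^{-\frac1{p+m-1}}&\text{if }t\ge K^{1-m},
\end{cases}
\]
where $\ka_1=\ka_1(N,m,s,p,c)$.
\end{thm}

\section{Technical results}\label{technical}

The first lemma is the integrated form of the fact that a function exceeds its averages at a maximum point. Theorem \ref{thm1} needs only the case $\phi=1$.

\begin{lem}\label{level}
Let $H$ be a sub-Markov operator, and let $\phi\ge0$ be a bounded function with $H\phi\le\phi$. If $0\le w\in L^2(M)$, $\lambda>0$ and $E=\{w>\lambda\}$, then
\[
\int_E(w-Hw)\,\phi\dg\ge0.
\]
\end{lem}

\begin{proof}
The set $E$ has finite measure, so $z:=(w-\lambda)_+$ is integrable. From $w\le\lambda+z$ we get $Hw\le\lambda+Hz$. By the symmetry of $H$,
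\[
\int_E\phi\,Hw\dg\le\lambda\int_E\phi\dg+\int_Mz\,H\phi\dg\le\int_E(\lambda+z)\,\phi\dg=\int_Ew\,\phi\dg.\qedhere
\]
\end{proof}

\begin{lem}[Nonlinear maximum principle]\label{key}
Let $v\in\X$ with $v^m\in D(L)$, and let $p\ge1$ and $\ell,r>0$. If $Q_rv^p\le(\ell/2)^p$ in $M$, then
\[
\int_{\{v>\ell\}}Lv^m\dg\ge\gamma\,r^{-s}\,\ell^m\,\mu(\{v>\ell\}).
\]
\end{lem}

\begin{proof}
Apply \eqref{bochner} with $w=v^m$ and $E=\{v>\ell\}=\{w>\ell^m\}$. By Lemma \ref{level} the inner integral is nonnegative for every $\tau$. Discarding the range $\tau<r$, we obtain
\[
\int_ELv^m\dg\ge\frac{r^{-s}}{\Gamma(1-s)}\int_E(v^m-Q_rv^m)\dg.
\]
On $E$ we have $v^m>\ell^m$. Since $m<p$ and $Q_r1\le1$, H\"older's inequality gives $Q_rv^m\le(Q_rv^p)^{m/p}\le2^{-m}\ell^m$. The claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

We may assume that $K:=\|u_0\|_p>0$. By \eqref{limit}, it suffices to bound the mild solution $u(t)=S_tu_0$, in terms of $K$, for any $u_0\in\X$ with $\|u_0\|_p\le K$. Set
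\[
F(\ell):=a\,\ell^m\,(\ell/K)^{2sp/N},\qquad\ell\ge0.
\]

\smallskip
\noindent$\bullet~$\textsc{Step 1.} \textit{One time step.} Let $f\in\X$ with $\|f\|_p\le K$, and let $v=J_{h,\eps}f$, so that $\|v\|_p\le K$. We claim that
\begin{equation}\label{one}
\|v\|_\infty+hF(\|v\|_\infty)\le\|f\|_\infty.
\end{equation}
This is clear if $v=0$. Otherwise take $0<\ell<\|v\|_\infty$, so that $E=\{v>\ell\}$ has finite positive measure. Define $r$ by $Ar^{-N/2}K^p=(\ell/2)^p$. Then $\gamma r^{-s}\ell^m=F(\ell)$, and $Q_rv^p\le(\ell/2)^p$ by \eqref{qr}. Lemma \ref{key} and equation \eqref{step} give
\[
hF(\ell)\,\mu(E)\le h\int_ELv^m\dg\le\int_E(f-v)\dg\le(\|f\|_\infty-\ell)\,\mu(E).
\]
Divide by $\mu(E)$ and let $\ell\uparrow\|v\|_\infty$ to get \eqref{one}.

\smallskip
\noindent$\bullet~$\textsc{Step 2.} \textit{The differential inequality.} The function $F$ is continuous and increasing, and the norms $\|\cdot\|_p$, $\|\cdot\|_\infty$ are lower semicontinuous under convergence in $L^1(M)$. Hence \eqref{one} and the bound $\|v\|_p\le K$ hold for $v=J_hf$ as well. Add up \eqref{one} over $n$ consecutive steps of length $h=t/n$. The supremum does not increase from one step to the next, so
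\[
\|(J_h)^nf\|_\infty+t\,F\big(\|(J_h)^nf\|_\infty\big)\le\|f\|_\infty.
\]
As $n\to\infty$, the same inequality follows for $S_tf$, together with $\|S_tf\|_p\le K$. By the semigroup property, $Y(t):=\|u(t)\|_\infty$ therefore satisfies
\[
Y(t)+(t-t_0)\,F(Y(t))\le Y(t_0)\qquad\text{for }0\le t_0<t.
\]
Thus $Y$ is nonincreasing and $Y'\le-F(Y)$ almost everywhere, which is \eqref{formal}. As long as $Y>0$, the function $t\mapsto\int_{Y(t)}^{Y(0)}\rd\ell/F(\ell)$ is nondecreasing, with derivative at least $1$ almost everywhere. The increment of a nondecreasing function is at least the integral of its derivative, so
\begin{equation}\label{ode}
t\le\int_{Y(t)}^{Y(0)}\frac{\rd\ell}{F(\ell)}\qquad\text{whenever }Y(t)>0.
\end{equation}

\smallskip
\noindent$\bullet~$\textsc{Step 3.} \textit{Conclusion.} We have $F(\ell)=aK^m(\ell/K)^{1+\delta}$ with $\delta>0$. Extending the integral in \eqref{ode} to infinity, we find
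\[
t\le\frac{K^{1-m}}{a\delta}\left(\frac K{Y(t)}\right)^{\delta},
\qquad\text{that is,}\qquad
Y(t)\le\ka\,K\left(\frac{K^{1-m}}t\right)^{1/\delta}.
\]
This is \eqref{smooth}, because $1/\delta=N\vartheta_p$ and $1+(1-m)/\delta=2sp\vartheta_p$. If $t\ge K^{1-m}$, we may replace $1/\delta$ by the smaller exponent $1/\delta_*$, and this gives \eqref{smooth-large}. \qed

\begin{rem}
Steps 1 and 2 do not use the condition $p>p_c$. If $1\le p<p_c$, then $1/F$ is integrable at $0$, and \eqref{ode} shows that the mild solution with datum $u_0\in\X$ vanishes for $t>\|u_0\|_p^{2sp/N}\|u_0\|_\infty^{|\delta|}/(a|\delta|)$. On the other hand, the argument does rely on nonlocality: $\gamma\to0$ as $s\uparrow1$, so the constant $\ka$ is not uniform in that limit.
\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{proof2}

We repeat the argument of Section \ref{proof1} with $\|\cdot\|_p$ replaced by
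\[
[v]_p:=\sup_{x\in M}\left(\int_Mv^p\,\phi_x\dg\right)^{1/p},\qquad\phi_x:=\min\{1,\G(x,\cdot)\}.
\]
By definition $[v]_p\le\|v\|_{L^p_\G}$, and by Fatou's lemma $[\,\cdot\,]_p$ is lower semicontinuous under convergence in $L^1(M)$. As before, we may assume that $K>0$, $u_0\in\X$ and $[u_0]_p\le K$.

\smallskip
\noindent$\bullet~$\textsc{Step 1.} \textit{A time step does not increase $[\,\cdot\,]_p$.} By subordination \cite[Sections 3.9 and 4.3]{J}, we have $P_t:=e^{-tL}=\int_0^\infty T_\tau\,\nu_t(\rd\tau)$, where $\nu_t$ is the probability measure with Laplace transform $e^{-t\lambda^s}$. In particular $P_t$ is sub-Markov; call its kernel $\pi_t$. The measures $\int_0^\infty\nu_t\,\rd t$ and $\tau^{s-1}\rd\tau/\Gamma(s)$ coincide, since both have Laplace transform $\lambda^{-s}$. Hence $\G=\Gamma(s)\int_0^\infty\pi_\sigma\,\rd\sigma$, and
\[
P_t\G(x,\cdot)=\Gamma(s)\int_t^\infty\pi_\sigma(x,\cdot)\,\rd\sigma\le\G(x,\cdot).
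\]
Together with $P_t1\le1$, this gives $P_t\phi_x\le\phi_x$.

Let $f\in\X$, $v=J_{h,\eps}f$, $\ell>0$ and $E=\{v>\ell\}$. By Lemma \ref{level},
\[
\int_E\phi_x\,Lv^m\dg=\lim_{t\downarrow0}\frac1t\int_E(v^m-P_tv^m)\,\phi_x\dg\ge0.
\]
Equation \eqref{step} then yields
\[
\int_M(v-\ell)_+\,\phi_x\dg\le\int_E(f-\ell)\,\phi_x\dg\le\int_M(f-\ell)_+\,\phi_x\dg.
\]
If $p=1$, let $\ell\downarrow0$. If $p>1$, multiply by $p(p-1)\ell^{p-2}$ and integrate over $\ell>0$. In both cases $\int_Mv^p\phi_x\dg\le\int_Mf^p\phi_x\dg$, so $[v]_p\le[f]_p$.

\smallskip
\noindent$\bullet~$\textsc{Step 2.} \textit{The bound on $Q_r$.} For $\tau\ge r$ we have $sr^s\tau^{-1-s}\le r^{-s}\tau^{s-1}$. Comparing the definitions of $Q_r$ and $\G$, we see that $q_r\le r^{-s}\G$. Combined with \eqref{qr}, this gives $q_r(x,\cdot)\le\max\{Ar^{-N/2},r^{-s}\}\,\phi_x$, and hence
\[
Q_rv^p\le\max\{Ar^{-N/2},r^{-s}\}\,K^p\qquad\text{if }[v]_p\le K.
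\]
Given $\ell>0$, choose $r$ so that the right-hand side equals $(\ell/2)^p$. Then
\[
\gamma\,r^{-s}\ell^m=F_*(\ell):=\ell^m\min\big\{a\,(\ell/K)^{2sp/N},\ b\,(\ell/K)^p\big\},\qquad b:=2^{-p}\gamma.
\]

\smallskip
\noindent$\bullet~$\textsc{Step 3.} \textit{Conclusion.} The function $F_*$ is continuous and increasing, with $F_*(0)=0$. By the two steps above, Steps 1 and 2 of Section \ref{proof1} apply word for word with $[\,\cdot\,]_p$, $F_*$ and this choice of $r$. So \eqref{ode} holds with $F_*$ in place of $F$. Bounding the reciprocal of the minimum by the sum of the reciprocals, we get, whenever $Y(t)>0$,
\[
\frac t{K^{1-m}}\le\frac1{a\delta}\left(\frac K{Y(t)}\right)^{\delta}+\frac1{b\delta_*}\left(\frac K{Y(t)}\right)^{\delta_*}.
\]
One of the two terms on the right is at least half of the left-hand side. Therefore
\[
Y(t)\le\ka_1\,K\max\left\{\left(\frac{K^{1-m}}t\right)^{1/\delta},\left(\frac{K^{1-m}}t\right)^{1/\delta_*}\right\},
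\qquad
\ka_1:=\max\left\{\Big(\frac2{a\delta}\Big)^{1/\delta},\Big(\frac2{b\delta_*}\Big)^{1/\delta_*}\right\}.
\]
Since $\delta<\delta_*$, the first power is the larger one for $t\le K^{1-m}$, and the second for $t\ge K^{1-m}$. These are the two estimates of the theorem. \qed

\section{Appendix}

We check that, for $u_0\in\X$, the mild solution $S_tu_0$ is the only bounded WDS in $C([0,\infty);L^1(M))$ with datum $u_0$. So any other construction of such solutions leads to the same function \eqref{limit}. The argument is the standard one in $H^{-s}$.

By \eqref{heat}, we have $\|L^{-1}g\|_\infty\le C(\|g\|_1+\|g\|_\infty)$. In the class just described, being a WDS amounts to
\begin{equation}\label{dual}
L^{-1}u(t)-L^{-1}u(t_0)=-\int_{t_0}^tu^m(\sigma)\,\rd\sigma\qquad\text{for }0\le t_0<t.
\end{equation}
Equation \eqref{step} says that $hv^m=(L+\eps)^{-1}(f-v)$, and the kernel of $(L+\eps)^{-1}=\int_0^\infty e^{-\eps t}P_t\,\rd t$ increases to that of $L^{-1}$ as $\eps\downarrow0$. Testing against functions in $L^\infty_c(M)$, we obtain $h(J_hf)^m=L^{-1}(f-J_hf)$. Summing over the time steps and letting $h\downarrow0$ shows that $S_tu_0$ satisfies \eqref{dual}.

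Now let $u,\tilde u$ be two solutions in this class with the same datum. Put $z=u-\tilde u$, $g=u^m-\tilde u^m$ and
\[
e(t):=\int_Mz(t)\,L^{-1}z(t)\dg=\frac1{\Gamma(s)}\int_0^\infty\|T_{\tau/2}z(t)\|_2^2\,\tau^{s-1}\,\rd\tau.
\]
By \eqref{dual} and the symmetry of $L^{-1}$,
\[
e(t)-e(t_0)=-\int_{t_0}^t\int_M\big(z(t)+z(t_0)\big)\,g(\sigma)\dg\,\rd\sigma.
\]
Since $g$ is bounded and $z$ is continuous in $L^1(M)$, summing over finer and finer partitions of $[0,t]$ gives $e(t)=-2\int_0^t\int_Mzg\dg\,\rd\sigma\le0$. Hence $z=0$.

\end{document}
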